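# The principal eigenpair for small diffusion and arbitrary drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kifer proved that, for hyperbolic drifts $b$, the principal eigenvalue of $\varepsilon\Delta+b\cdot\nabla+c$ converges to a topological pressure as $\varepsilon\to0$. We study this problem with no hypothesis on the dynamics. The pressure is a lower bound for every $C^1$ drift. For every smooth drift we prove an upper bound of the same form, which differs only if Lyapunov exponents drop along exponentially accurate pseudo-orbits. This gives convergence of the eigenvalue, and concentration on equilibrium states, for several non-hyperbolic classes, including all geodesic flows in nonpositive curvature. We also show that the general problem has a negative answer. For certain real-analytic incompressible drifts on surfaces, neither the eigenvalue nor the $L^p$-normalized eigenfunction converges. Divergence of the eigenvalue is generic in an open set of incompressible drifts.

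## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d$. Let $b$ be a $C^1$ vector field with flow $\phi^t$, and let $c\in C(M)$. The operator
$$L_\varepsilon=\varepsilon\Delta+b\cdot\nabla+c,\qquad \Delta=\operatorname{div}\nabla,$$
has a simple real eigenvalue $\lambda_\varepsilon=\lambda_\varepsilon(c)$ of largest real part. Let $u_\varepsilon,u_\varepsilon^*>0$ be the corresponding eigenfunctions of $L_\varepsilon$ and its adjoint. Let $\mu_\varepsilon$ be the probability measure proportional to $u_\varepsilon u_\varepsilon^*\,dV$.

Holcman and Kupka [HK], who use the opposite sign convention, state two fundamental problems: to find the limits of $\lambda_\varepsilon$, and to find the limits of the eigenfunction measures. They also ask whether the limit measure is unique. They work with $u_\varepsilon^2e^{-\mathcal L/\varepsilon}dV$ for a Lyapunov function $\mathcal L$. When $b=-\nabla\mathcal L$, this is $\mu_\varepsilon$ up to normalization.

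For an invariant probability measure $\mu$, let $h(\mu)$ be its entropy. Let $\Lambda(\mu)$ be the integral of the sum of the positive Lyapunov exponents. Put
$$P(c)=\sup_\mu\Big\{h(\mu)-\Lambda(\mu)+\int c\,d\mu\Big\}.$$
A maximizing measure is called an *equilibrium state*.

### Previous results

Under hyperbolicity assumptions on the invariant sets of $b$, Kifer [Ki] proved that $\lambda_\varepsilon\to P(c)$ and deduced stochastic stability of equilibrium states. The note [HK] describes limit measures on hyperbolic points, cycles and Diophantine tori. Recent work treats uniformly expanding repellers in discrete time [BCL], gradient drifts [XZ], and degenerate zeros on the circle [Ko]. Zhang [Zh] constructed a one-dimensional drift for which $\lambda_\varepsilon$ diverges. That drift is Lipschitz, and the construction relies on its failure to be $C^1$.

To my knowledge, no pressure bounds of the kind below were known for general drifts, and no smooth example of divergence was known.

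### Results

For a linear map $A$ with singular values $s_i$, write
$$\|\wedge A\|=\prod_i\max(1,s_i).$$
This is the norm of $A$ on the full exterior algebra. By Oseledets' theorem, $\Lambda(\mu)=\lim_{T\to\infty} T^{-1}\int\log\|\wedge D\phi^T\|\,d\mu$.

Let $f=\phi^1$. A *$\delta$-chain* of length $N$ consists of a point $x_0$ and diffeomorphisms $f_1,\dots,f_N$ with $d_{C^1}(f_j,f)\le\delta$. Put $x_j=f_j(x_{j-1})$. If $N=mT$, cut the chain into $m$ *windows* of length $T$ and set
$$\mathcal J=\prod_{i=0}^{m-1}\big\|\wedge D(f_{iT+T}\circ\cdots\circ f_{iT+1})(x_{iT})\big\|.$$
A sequence of chains is *admissible* if $m,T\to\infty$ and $\delta\le e^{-aT}$ for some fixed $a>0$. It *represents* $\mu$ if
$$\frac1N\sum_{j<N}\int_0^1\delta_{\phi^sx_j}\,ds\to\mu .$$
Let $\Lambda_*(\mu)$ be the infimum of $\Lambda(\mu)$ and of all the numbers $\liminf N^{-1}\log\mathcal J$ given by admissible sequences representing $\mu$. Define
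$$P^*(c)=\sup_\mu\Big\{h(\mu)-\Lambda_*(\mu)+\int c\,d\mu\Big\}.$$
Both $P$ and $P^*$ are independent of the metric. Call $b$ *non-resonant* if $\Lambda_*=\Lambda$.

**Theorem A.** *Let $c\in C(M)$.*

1. *For every $C^1$ vector field $b$, $\ \liminf_{\varepsilon\to0}\lambda_\varepsilon(c)\ge P(c)$.*
2. *For every $C^\infty$ vector field $b$, $\ \limsup_{\varepsilon\to0}\lambda_\varepsilon(c)\le P^*(c)$.*

**Theorem B.** *Let $b$ be smooth and non-resonant. Then for every $c\in C(M)$ we have $\lambda_\varepsilon(c)\to P(c)$, and every limit point of $\mu_\varepsilon$ is an equilibrium state. For a residual set of $c$, the measures $\mu_\varepsilon$ converge.*

*The following smooth fields are non-resonant.*

*(a) Fields whose chain recurrent set is a finite disjoint union of compact invariant sets, each with a dominated splitting $E\oplus F$, such that all invariant measures have exponents $\le0$ on $E$ and $\ge0$ on $F$. Either bundle may be zero.*

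*(b) The geodesic field of any closed manifold of nonpositive curvature.*

Class (a) contains Axiom A flows without cycles, frame flows in negative curvature, homogeneous flows on compact quotients $\Gamma\backslash G$, and all flows whose exponents vanish. It also contains the fields whose chain recurrent set consists of the points, cycles and tori of [HK], with no small-divisor condition.

For the last theorem, let $M$ be a closed Riemann surface of genus at least two, with any smooth metric. Let $\omega$ be a holomorphic 1-form whose zeros are simple, and let $Z$ be its zero set. Define divergence-free fields $b_\theta$ and a function $\rho\ge0$ by
$$\iota_{b_\theta}dV=\operatorname{Im}(e^{-i\theta}\omega),\qquad \rho\,dV=\operatorname{Re}\omega\wedge\operatorname{Im}\omega .$$
They vanish exactly on $Z$. For the hyperbolic metric, $b_\theta$ is a real-analytic harmonic field and $\rho=|b_\theta|^2$.

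A coordinate in which $\omega=w\,dw$ shows that each $z\in Z$ is a saddle, with eigenvalues $\pm\kappa_z$ independent of $\theta$. Write $\bar c$ for the area average of $c$, and put
$$P_0(c)=\max\Big\{\bar c,\ \max_{z\in Z}\,(c(z)-\kappa_z)\Big\}.$$

**Theorem C.**

1. *For Lebesgue almost every $\theta$, the field $b_\theta$ is non-resonant and $\lambda_\varepsilon(c)\to P(c)=P_0(c)$ for all $c$.*
2. *For a residual set of $\theta$ and all $c$,*
$$\liminf_{\varepsilon\to0}\lambda_\varepsilon(c)=P(c)=P_0(c),\qquad \limsup_{\varepsilon\to0}\lambda_\varepsilon(c)\ge\min_Zc .$$
3. *Let $c=-t\rho$ with $0<t\bar\rho<\min\kappa_z$. For a residual set of $\theta$, the limit points of $\lambda_\varepsilon$ fill the interval $[P(c),P^*(c)]=[-t\bar\rho,0]$. For these $\theta$, the measures $\mu_\varepsilon$ tend to normalized area along one sequence and concentrate on $Z$ along another. Moreover, $\lambda_\varepsilon(c)$ diverges for a residual set of $b$ in a $C^\infty$ neighbourhood of $b_0$ among all divergence-free fields.*
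4. *Suppose that all $\kappa_z$ equal $\kappa$. Let $c=-t\rho$ with $t\bar\rho\ge\kappa$, and let $1\le p<\infty$. For a residual set of $\theta$, the measures $u_\varepsilon^p\,dV/\int u_\varepsilon^p\,dV$ do not converge.*

By part 3, both bounds of Theorem A can be attained by one operator while being different.

The hypothesis of part 4 holds in genus two for the hyperbolic metric, because the hyperelliptic involution exchanges the two zeros. Lyapunov functions are constant in these examples, so $p=2$ is exactly the normalization of [HK].

I do not settle uniqueness of the limit measure within the class of fields considered in [HK]. Nor do I decide whether $\lambda_\varepsilon\to P(c)$ for generic fields that are not required to preserve volume.

**Sources of ideas.** The lower bound is analogous to Young's deterministic large deviation bound [Yg]. Controlling $\int\|\wedge Df^n\|$ by Yomdin theory goes back to Kozlovski [Kz]. Cowieson and Young [CY] used Yomdin theory for zero-noise limits. Here it is applied on time windows equal to a large multiple of $\log(1/\varepsilon)$.

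## 2. Standard facts

Choose smooth fields $V_i$ with $\sum V_i^2=\Delta$, for instance the gradients of the coordinates of an isometric embedding. Let
$$dX=b\,dt+\sqrt{2\varepsilon}\sum_i V_i\circ dW_i .$$

**(F1) Feynman–Kac formula.** We have $e^{tL_\varepsilon}v(x)=\mathbb E_x[e^{\int_0^tc(X_s)ds}v(X_t)]$. Hence
$$\lambda_\varepsilon=\lim_{t\to\infty}\frac1t\log\int\mathbb E_xe^{\int_0^tc}\,dV(x),\qquad e^{t\lambda_\varepsilon}\le\sup_x\mathbb E_xe^{\int_0^tc}\quad(t>0).$$

**(F2) Dependence on the data.** The function $\lambda_\varepsilon(\cdot)$ is convex, monotone and 1-Lipschitz, and $\lambda_\varepsilon(0)=0$. Its derivative at $c$ is $\mu_\varepsilon$, so
$$\lambda_\varepsilon(c')\ge\lambda_\varepsilon(c)+\int(c'-c)\,d\mu_\varepsilon .\tag{1}$$
For $\varepsilon>0$, the eigenvalue and the normalized eigenfunctions depend continuously on $\varepsilon$ and on $b\in C^1$.

**(F3) Gaussian approximation** (see [FW, Ch. 2]). Put
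$$A_{s,T}=D\phi^{T-s}(\phi^sx),\qquad \Sigma_T(x)=2\int_0^TA_{s,T}A_{s,T}^*\,ds .$$
Fix $T$ and start at $X_0=\exp_x(\sqrt\varepsilon\,\xi)$. As $\varepsilon\to0$, we have $\sup_{s\le T}d(X_s,\phi^sx)\to0$ in probability. Also, $\varepsilon^{-1/2}\exp_{\phi^Tx}^{-1}X_T$ converges in law to the Gaussian with mean $A_{0,T}\xi$ and covariance $\Sigma_T(x)$. The convergence is uniform in $x$ and in bounded $\xi$.

**(F4) Stochastic flows** (see [Ku]). For smooth $b$, the equation generates a flow of diffeomorphisms $\psi_{s,t}$ with stationary independent increments. The Burkholder, Gronwall and Sobolev inequalities give, for all $k$ and $p$,
$$\mathbb E\sup_{s\le1}d_{C^k}(\psi_{0,s},\phi^s)^p\le C_{k,p}\,\varepsilon^{p/2}.$$

**(F5) Nash's bound.** The law of $X_1$ has density at most $C\varepsilon^{-d/2}$, uniformly in $X_0$ and $\varepsilon\le1$.

If $\nu$ is $f$-invariant, then $\bar\nu=\int_0^1\phi^s_*\nu\,ds$ is flow-invariant and has the same entropy and integrated exponents as $\nu$. The *empirical measure* of a chain is $N^{-1}\sum_{j<N}\delta_{x_j}$. As $\delta\to0$ and $N\to\infty$, the limits $\nu$ of empirical measures are $f$-invariant, and the corresponding chains represent $\bar\nu$.

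## 3. The lower bound

**Lemma 1.** *There is $\gamma>0$ such that $\Sigma_T\ge\gamma(I+A_{0,T}A_{0,T}^*)$ for all $x$ and all $T\ge2$. For every invariant $\mu$,*
$$\limsup_{T\to\infty}\frac1{2T}\int\log\det\Sigma_T\,d\mu\le\Lambda(\mu).$$

*Proof.* For the first claim, keep only $s\in[0,1]\cup[T-1,T]$ in the integral. On the first interval, use $A_{s,T}=A_{0,T}A_{0,s}^{-1}$.

For the second, write
$$\Sigma_T(\phi^{-T}y)=2\int_0^TB_sB_s^*\,ds,\qquad B_s=D\phi^s(\phi^{-s}y).$$
The adjoints $B_s^*$ form a cocycle over the reversed flow, with the same exponents $\chi_i(y)$ as $D\phi^s$. For almost every $y$, take an orthonormal basis $(e_i)$ adapted to its Oseledets filtration. Hadamard's inequality gives
$$\det\Sigma_T(\phi^{-T}y)\le\prod_i2\int_0^T|B_s^*e_i|^2ds=\exp\Big(2T\sum_i\chi_i^+(y)+o(T)\Big).$$
The functions $T^{-1}\log\det\Sigma_T$ are uniformly bounded for $T\ge2$. Invariance of $\mu$ and Fatou's lemma finish the proof. ∎

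**Proof of Theorem A(1).** By Lemma 1, both $\Sigma_T^{-1/2}$ and $\Sigma_T^{-1/2}A_{0,T}$ have norm at most $\gamma^{-1/2}$. So for $|\xi|\le1$, the Gaussian in (F3) gives the unit ball mass at least $2k_0\det\Sigma_T(x)^{-1/2}$. The constant $k_0>0$ is independent of $x$ and of $T\geq2$.

Fix $T\ge 2$ and $r>0$. By (F3), for small $\varepsilon$, all $x$, and all $y\in B(x,\sqrt\varepsilon)$,
$$\mathbb P_y\Big(X_T\in B(\phi^Tx,\sqrt\varepsilon),\ \sup_{s\le T}d(X_s,\phi^sx)<r\Big)\ge k_0\det\Sigma_T(x)^{-1/2}.\tag{2}$$

Put $F=\phi^T$, and define the continuous function
$$\Phi=\int_0^Tc\circ\phi^s\,ds-\tfrac12\log\det\Sigma_T .$$
Let $S$ be an $(n,3r)$-separated set for $F$. For $x\in S$, consider the paths satisfying
$$X_{jT}\in B(F^jx,\sqrt\varepsilon)\quad(0\le j\le n),\qquad d(X_s,\phi^sx)<r\quad(0\le s\le nT).$$
These sets of paths are pairwise disjoint. Let $o_c$ be a modulus of continuity of $c$, and let $v_\varepsilon$ be the least volume of a ball of radius $\sqrt\varepsilon$. The Markov property and (2) give
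$$\int\mathbb E_ye^{\int_0^{nT}c}\,dV(y)\ge v_\varepsilon\,k_0^n\,e^{-nTo_c(r)}\sum_{x\in S}\exp\sum_{j<n}\Phi(F^jx).$$

Take the supremum over $S$, and let $n\to\infty$, $\varepsilon\to0$ and $r\to0$, in that order. By (F1),
$$T\liminf\lambda_\varepsilon\ge P_{\rm top}(F,\Phi)+\log k_0 .$$
By the variational principle, every invariant $\mu$ therefore satisfies
$$\liminf\lambda_\varepsilon\ge h(\mu)+\int c\,d\mu-\frac1{2T}\int\log\det\Sigma_T\,d\mu+\frac{\log k_0}T .$$
Let $T\to\infty$ and apply Lemma 1. ∎

## 4. The upper bound

From now on $b$ is smooth. Write $\|\sigma\|_k=\max_{1\le s\le k}\sup\|D^s\sigma\|$. We use the Yomdin–Gromov lemma [Yo, Gr, Bu] in the following form.

> If $\sigma:[0,1]^d\to\mathbb R^d$ satisfies $\|\sigma\|_k\le A$ with $A\ge1$, then the preimage of the unit ball is covered by the images of at most $C(k,d)A^{d/k}$ maps $\tau:[0,1]^d\to[0,1]^d$ with $\|\tau\|_k\le1$ and $\|\sigma\circ\tau\|_k\le1$.

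**Lemma 2.** *For every $\eta>0$ there are $k$, $r>0$, $C$ and a $C^k$ neighbourhood $\mathcal V$ of $f$ with the following property. Let $f_1,\dots,f_n\in\mathcal V$, let $F_j=f_j\circ\cdots\circ f_1$, and let $x\in M$. Then*
$$\int_B\|\wedge DF_n\|\,dV\le Ce^{\eta n},\qquad B=\{y:\ d(F_jy,F_jx)\le r\text{ for }0\le j\le n\}.$$

*Proof.* Take $L>\max(1,\sup\|Df\|)$, and choose $k$ with $L^{d/k}<e^{\eta/2}$. Group the maps into blocks of length $q$, to be chosen below. An incomplete last block only changes $C$.

Write the $i$-th block in exponential charts centred on the orbit of $x$ and dilated by $1/r$. Call the resulting map $g_i$. Dilation multiplies derivatives of order $s$ by $r^{s-1}$. So for small $r$ and $\mathcal V$, we have $\|g_i\|_k\le L^q$ on the ball of radius $1+\sqrt d$. Put $G_i=g_i\circ\cdots\circ g_1$.

We construct, by induction on $i$, a cover of the dilated set $B$ by images of maps $\Psi:[0,1]^d\to\mathbb R^d$ with
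$$\|D\Psi\|\le1,\qquad \|G_i\circ\Psi\|_k\le1 .$$
For $i=0$, a bounded number of maps suffices. Given the cover at step $i$, discard the maps whose images miss $B$. For each remaining map, $G_i\circ\Psi$ takes values in the ball of radius $1+\sqrt d$. The chain rule gives $\|G_{i+1}\circ\Psi\|_k\le C'(k,d)L^q$.

Apply the Yomdin–Gromov lemma, and replace $\Psi$ by the maps $\Psi\circ\tau$. This multiplies the number of maps by at most $C''(k,d)L^{qd/k}$, which is less than $e^{\eta q}$ if $q$ is large.

Let $G$ be the last $G_i$, and put $\sigma=G\circ\Psi$. Since $\|\wedge A\|\le\det(I+A^*A)^{1/2}$, the area formula gives
$$\int_{\operatorname{im}\Psi}\|\wedge DG\|\le\int_{[0,1]^d}\det(D\Psi^*D\Psi+D\sigma^*D\sigma)^{1/2}\le2^{d/2}.$$
Summing over the cover proves the lemma. ∎

**Proof of Theorem A(2).** Fix $\eta>0$ and take $k,r,\mathcal V$ from Lemma 2. Put
$$T=\lceil\eta^{-1}\log(1/\varepsilon)\rceil,\qquad a=\eta/4 .$$
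Then $\varepsilon^{-1}\le e^{\eta T}$, and $\varepsilon^{1/3}\le e^{-aT}$ for small $\varepsilon$.

*Step 1: sorting the chains.* Let $\nu$ be $f$-invariant and put $\mu=\bar\nu$. Choose a finite partition $\mathcal Q_\nu$ into sets of diameter less than $r$ with $\nu$-null boundaries. The *itinerary* of a chain lists the atoms containing $x_1,\dots,x_N$.

There are an open neighbourhood $\mathcal O_\nu$ of $\nu$ and an integer $m_\nu$ such that the following holds whenever $m,T\ge m_\nu$. The $e^{-aT}$-chains of length $N=mT$ whose empirical measure lies in $\mathcal O_\nu$

- (i) satisfy $\log\mathcal J\ge N(\Lambda_*(\mu)-\eta)$;
- (ii) satisfy $\sum_{j<N}\int_0^1c(\phi^sx_j)\,ds\le N(\int c\,d\mu+\eta)$;
- (iii) have at most $e^{N(h(\mu)+\eta)}$ different itineraries.

If (i) failed for every choice of $\mathcal O_\nu$ and $m_\nu$, we would get an admissible sequence contradicting the definition of $\Lambda_*$. Property (ii) follows from continuity.

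For (iii), choose $q$ with
$$H_\nu\Big(\bigvee_{j<q}f^{-j}\mathcal Q_\nu\Big)<q\,(h(\mu)+\eta/2).$$
The boundaries are null. So for small $\mathcal O_\nu$ and large $m_\nu$, the frequencies of $q$-letter words in an itinerary are close to the corresponding $\nu$-masses. Their entropy then obeys the same bound. By concavity, so does the entropy for one of the $q$ ways of cutting the itinerary into consecutive $q$-blocks. The usual count of words with bounded empirical entropy [Bo, Lemma 2.16] gives (iii).

Cover the compact set of $f$-invariant measures by finitely many $\mathcal O_\nu$. Fix $m$ larger than the corresponding $m_\nu$, and put $N=mT$. For small $\varepsilon$, the empirical measure of every $e^{-aT}$-chain of length $N$ lies in one of these sets.

*Step 2: discarding large noise.* Let $f_j=\psi_{j-1,j}$, so that $x_j=X_j$. Call step $j$ *good* if
$$\sup_{s\le1}d_{C^k}(\psi_{j-1,j-1+s},\phi^s)\le\varepsilon^{1/3}.$$
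Let $\mathcal G$ be the event that all $N$ steps are good. Since $N=O(\log(1/\varepsilon))$, (F4) gives
$$\mathbb E_x\big[\mathbf 1_{\mathcal G^c}\,e^{\int_0^Nc}\big]=O(\varepsilon^p)\quad\text{for every }p.\tag{3}$$

*Step 3: the weight of one itinerary.* Prescribe the itinerary in a single window, and require all its steps to be good. The first step contributes a bounded factor to the derivative. The point $X_1$ is independent of the later steps, and by (F5) its density is at most $C\varepsilon^{-d/2}$.

Given good $f_2,\dots,f_T$, the values of $X_1$ that produce the itinerary lie in one set $B$ of Lemma 2. So the expectation of $\|\wedge D(f_T\circ\cdots\circ f_1)(x)\|$, restricted to this event, is at most $C\varepsilon^{-d/2}e^{\eta T}$, uniformly in $x$.

By the Markov property, for every itinerary $w$ of length $N$,
$$\mathbb E_x\big[\mathbf 1_{\mathcal G}\mathbf 1_w\,\mathcal J\big]\le(C\varepsilon^{-d/2}e^{\eta T})^m\le C^me^{(1+d/2)\eta N}.\tag{4}$$

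*Step 4: summation.* On $\mathcal G$, and for small $\varepsilon$, the integral $\int_0^Nc(X_s)ds$ exceeds the sum in (ii) by at most $\eta N$. Combine (i)–(iii) with (4), and sum over the finite cover. This gives
$$\sup_x\mathbb E_x\big[\mathbf 1_{\mathcal G}\,e^{\int_0^Nc}\big]\le C'\exp\big(N[P^*(c)+(5+d/2)\eta]\big),$$
with $C'$ independent of $\varepsilon$. The right side is at least a fixed power of $\varepsilon$, so it absorbs (3). By (F1), $\limsup\lambda_\varepsilon\le P^*(c)+(5+d/2)\eta$. Let $\eta\to0$. ∎

## 5. Proof of Theorem B

### Convergence and concentration

Let $b$ be non-resonant. Theorem A gives $\lambda_\varepsilon(c)\to P(c)$ for every $c$.

We first show that $\Lambda$ is lower semicontinuous. Let $\mu_n\to\mu$, and suppose at first that the $\mu_n$ are ergodic. Take $m=n$ and $T$ sufficiently large. By the Birkhoff and Oseledets theorems, some true orbit segment of length $N=mT$ has time average within $1/n$ of $\mu_n$, and has $N^{-1}\log\mathcal J\le\Lambda(\mu_n)+1/n$. These segments form an admissible sequence representing $\mu$. Hence $\liminf\Lambda(\mu_n)\ge\Lambda_*(\mu)=\Lambda(\mu)$.

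For general $\mu_n$, pass to a subsequence along which the ergodic decompositions converge to a measure $\pi$ with barycentre $\mu$. Skorokhod's representation, the ergodic case and Fatou's lemma give $\liminf\Lambda(\mu_n)\ge\int\Lambda\,d\pi=\Lambda(\mu)$.

Entropy is upper semicontinuous for smooth flows [Ne]. So $h-\Lambda$, extended by $-\infty$ to all other measures, is concave and upper semicontinuous. Fenchel duality gives
$$(h-\Lambda)(\mu)=\inf_{c'}\Big(P(c')-\int c'\,d\mu\Big).$$
If $\mu$ is a limit point of $\mu_\varepsilon$, then (1) shows that this infimum is attained at $c'=c$. Thus $\mu$ is an equilibrium state.

Equilibrium states are subgradients of the continuous convex function $P$. By Mazur's theorem, the subgradient is unique for a residual set of $c$.

### Class (a)

Let $R$ be the chain recurrent set. Extend $F$ continuously to a neighbourhood of $R$, and fix $\eta>0$.

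By domination, there is $q$ such that over $R$ the map $Df^q$ sends planes within distance $\beta$ of $F$ to planes within $\beta/2$ of $F$, for all small $\beta$. Fix a small $\beta$, then a small neighbourhood $U$ of $R$, then a small $\delta$. Along any $\delta$-chain in $U$, the images of the plane $F(x_0)$ stay close to $F$. The logarithm of their Jacobian at step $j$ is then within $\eta$ of $\log|\det Df|_F|(x_j)$. So a window contained in $U$ contributes at least
$$\sum_j\big(\log|\det Df|_F|(x_j)-\eta\big)$$
to $\log\mathcal J$.

Each point outside $R$ has a neighbourhood that no sufficiently accurate chain visits twice. By compactness, a sufficiently accurate chain has only boundedly many points outside $U$. Since $m\to\infty$, the windows that leave $U$ are negligible. Letting $\eta\to0$, we get
$$\Lambda_*(\mu)\ge\int\log|\det Df|_F|\,d\mu .$$
By the assumption on the signs of the exponents, the right side is $\Lambda(\mu)$.

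### Class (b)

Let $M$ be the unit tangent bundle of a nonpositively curved manifold. Write tangent vectors to $M$ as $(s,J,J')$. Here $s$ is the flow component and $(J,J')$ are the data of a normal Jacobi field.

Consider one window of an admissible sequence. Transport an orthonormal normal frame along each unit geodesic segment, and adjust it by $O(\delta)$ at each jump. In these frames,
$$B_j:=Df_{j+1}(x_j)=A_j+O(\delta).$$
The map $A_j$ fixes $s$ and propagates the equation $J''=K(t)J$ from $j$ to $j+1$. The matrix $K$ is symmetric and bounded, and $K\ge0$ by the curvature assumption.

Let $Y''=KY$ with $Y(0)=I$ and $Y'(0)=0$. Then $U=Y'Y^{-1}$ solves $U'+U^2=K$. By Riccati comparison, it exists and is nonnegative on $[0,T]$.

*The errors do not change the growth.* For $v=(v_0,\dots,v_T)$, define
$$\mathcal Av=\big((v_{j+1}-A_jv_j)_{j<T},\ s_0,\ J_0',\ J_T\big).$$
Define $\mathcal B$ in the same way from the $B_j$. Eliminating $v_1,\dots,v_T$ shows that $|\det\mathcal A|=\det Y(T)$, which is the minor $\det(\partial J_T/\partial J_0)$ of $A_{T-1}\cdots A_0$. Likewise, $\det\mathcal B$ is, up to sign, the same minor of $B_{T-1}\cdots B_0$.

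We claim that $\|\mathcal A^{-1}\|\le CT^C$. The component $s$ is recovered by summation. For the other components we must solve $J''=KJ$ with prescribed jumps of $(J,J')$ at the integers, and with prescribed $J'(0)$ and $J(T)$.

Subtract a piecewise smooth function having these jumps and boundary values, with piecewise $C^2$ norm bounded by a constant times the data. The problem becomes
$$-\tilde J''+K\tilde J=G,\qquad \tilde J'(0)=\tilde J(T)=0 .$$
Since $K\ge0$,
$$\|\tilde J'\|_2^2\le\|G\|_2\|\tilde J\|_2\le T\|G\|_2\|\tilde J'\|_2 .$$
Together with the equation, this bounds $\tilde J$ in $C^1$ by a polynomial in $T$ times the data. The claim follows.

Now $\|\mathcal B-\mathcal A\|=O(e^{-aT})$, and the matrices have size $O(T)$. So $\det\mathcal B/\det\mathcal A\to1$ uniformly. A minor is bounded by the exterior norm, and therefore
$$\log\|\wedge(B_{T-1}\cdots B_0)\|\ge\log\det Y(T)-C=\int_0^T\operatorname{tr}U\,dt-C.\tag{5}$$

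*Identifying the growth.* For $x\in M$, solve the Riccati equation along the true geodesic of $x$, starting from $0$ at time $-q$. Let $U_q(x)$ be the value at time $0$. By comparison, the continuous functions $U_q$ are bounded and increase with $q$.

The limit is a nonnegative solution along the whole geodesic, so its Jacobi fields are bounded in the past. It is therefore the unstable solution $U^u$. It is classical that $U^u$ is continuous and that $\int\operatorname{tr}U^u\,d\mu=\Lambda(\mu)$ [FM, BCFT].

For $t=j+s\ge q$ with $0\le s<1$, comparison on $[t-q,t]$ gives
$$\operatorname{tr}U(t)\ge\operatorname{tr}U_q(\phi^sx_j)-O_q(\delta).$$
Summing (5) over the windows yields $\liminf N^{-1}\log\mathcal J\ge\int\operatorname{tr}U_q\,d\mu$. Letting $q\to\infty$ gives $\Lambda_*=\Lambda$. ∎

For example, on a rank one manifold take $c=\operatorname{tr}U^u$. Then $\lambda_\varepsilon$ tends to the topological entropy, and $\mu_\varepsilon$ tends to Knieper's unique measure of maximal entropy [Kn].

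## 6. Proof of Theorem C

Write $e^{-i\theta}\omega=\alpha+i\beta$ and $b=b_\theta$. Then $\beta(b)=0$ and $\alpha(b)=\rho$. So, away from $Z$, the flow is a time change of the straight-line flow in direction $\theta$ on the translation surface $(M,\omega)$. We use two theorems about that flow.

- It is uniquely ergodic for almost every $\theta$ (Kerckhoff–Masur–Smillie [KMS]).
- It has a cylinder of closed orbits for a dense set of $\theta$ (Masur [Ma]).

If an $f$-invariant measure gives no mass to $Z$, then both of its exponents vanish. Indeed, $Df^nb=b\circ f^n$, so one exponent is zero by recurrence, and $f$ preserves area. Hence
$$\Lambda(\mu)=\sum_{z\in Z}\kappa_z\,\mu(\{z\}),$$
and $h=0$ by Ruelle's inequality applied to ergodic components. In particular, $P\ge P_0$ for every $\theta$.

If $\mu$ is invariant, then $\rho\mu$ is invariant under the straight-line flow. So in a uniquely ergodic direction, the ergodic measures are normalized area and the Dirac masses on $Z$. In such a direction, $P=P_0$.

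In a cylinder direction, the boundary of a maximal cylinder contains a zero. Closed orbits approaching this boundary have periods tending to infinity, while their flat length $\int\rho\,dt$ stays constant. Their invariant measures therefore concentrate on $Z$, and they have $\Lambda=0$. By Theorem A(1),
$$\liminf\lambda_\varepsilon(c)\ge\min_Zc\qquad\text{in every cylinder direction.}\tag{6}$$

### Part 1

Let $n$ be the rank of $H_1(M,Z;\mathbb Z)$. Paths of length at most $L$ with endpoints in $Z$ represent $O(L^n)$ classes, so they give $O(L^n)$ periods of $\omega$. For a nonzero period $\zeta$, the set of $\theta$ with $|\operatorname{Im}(e^{-i\theta}\zeta)|<s|\zeta|$ has measure $O(s)$.

Summing over integers $L\geq1$ shows that, for almost every $\theta$, there is $\gamma>0$ with
$$\Big|\int_\Gamma\beta\Big|\ge\gamma L^{-n-2}\Big|\int_\Gamma\omega\Big|\tag{7}$$
for all such $L$ and all such paths $\Gamma$. By Theorem B, it remains to show that (7) implies non-resonance.

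Fix $\eta>0$, and let $D$ be a union of small disjoint discs around the zeros. In a window of an admissible sequence, a *passage* is a maximal interval of indices $j$ with $x_j\in D$. If $D$ and $\delta$ are small, hyperbolicity of the saddles gives two facts about a passage of length $\tau$ near $z$.

- The derivative along it has norm at least $C^{-1}e^{(\kappa_z-\eta)\tau}$. This follows from invariance of a narrow unstable cone.
- Its midpoint is within $C(e^{-\gamma_1\tau}+\delta)$ of $z$, for some $\gamma_1>0$. Indeed, up to errors $O(\delta)$, the stable coordinate contracts forwards and the unstable coordinate contracts backwards.

*Long passages are far apart.* Suppose that two passages in one window have length at least $\tau$, with midpoints $j<j'$. Join a zero to $x_j$, follow the flow segments and jumps of the chain to $x_{j'}$, and join $x_{j'}$ to a zero. The resulting path $\Gamma$ has length at most $C(j'-j)$. Since $\beta(b)=0$,
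$$\Big|\int_\Gamma\beta\Big|\le C(e^{-\gamma_1\tau}+T\delta).$$

The chain leaves $D$ between the two passages, and $\alpha(b)=\rho\ge0$. So $\int_\Gamma\alpha$ is bounded below by a positive constant when $\tau$ and $T$ are large. Also $T\delta=o(T^{-n-2})$, by admissibility. Thus (7) forces
$$j'-j\ge C^{-1}e^{\gamma_2\tau}$$
for some $\gamma_2>0$.

Consequently, a window contains at most $1+CTe^{-\gamma_2\tau}$ passages of length at least $\tau$. Select one longest passage in each window that has a passage. The other passages of length at least $\tau$ then occupy a fraction of the window no greater than
$$C\sum_{s\ge\tau}se^{-\gamma_2s}.\tag{8}$$

*Conclusion.* Split the empirical measure into the part coming from the selected passages and the rest. Along a subsequence, these parts converge to $\nu'$ and $\nu''$. Both limits are $f$-invariant, because each index set is a union of $o(N)$ intervals.

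The measure $\nu'$ is supported in $\overline D$, hence in $Z$. A chain point sufficiently close to $Z$ belongs to a passage of length at least $\tau$, unless it is within $\tau$ steps of the end of a window. So $\nu''(Z)$ is bounded by (8) for every large $\tau$. Hence $\nu''(Z)=0$. It follows that the represented measure $\mu$ satisfies $\mu(\{z\})=\nu'(\{z\})$ for $z\in Z$.

Factor the derivative across a window as $A_+BA_-$, where $B$ corresponds to the selected passage. Then
$$\|\wedge(A_+BA_-)\|\ge\frac{\|B\|}{\|A_+^{-1}\|\,\|A_-^{-1}\|}.$$
Cut the outer pieces into blocks of length $q$, and average over the $q$ possible offsets. By submultiplicativity,
$$\limsup\frac1N\sum_{\rm windows}\log\big(\|A_+^{-1}\|\|A_-^{-1}\|\big)\le\frac1q\int\log\|(Df^q)^{-1}\|\,d\nu''.$$
The right side tends to zero as $q\to\infty$, because the exponents of $\nu''$ vanish. Therefore
$$\liminf N^{-1}\log\mathcal J\ge\sum_z(\kappa_z-\eta)\,\mu(\{z\})\ge\Lambda(\mu)-\eta .$$
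Since $\eta$ is arbitrary, $b$ is non-resonant.

### Part 2

Fix $c$ and an integer $j\ge1$. By (F2), the sets
$$\{\theta:\ \lambda_\varepsilon(c)<P_0(c)+1/j\ \text{ for some }\varepsilon<1/j\},$$
$$\{\theta:\ \lambda_\varepsilon(c)>\min\nolimits_Zc-1/j\ \text{ for some }\varepsilon<1/j\}$$
are open. The first is dense by part 1, and the second is dense by (6). Intersect them over all $j$ and over a countable dense set of potentials. The Lipschitz dependence on $c$, together with $\liminf\lambda_\varepsilon\ge P\ge P_0$, gives the statement.

### Part 3

Here $P_0(c)=-t\bar\rho$ and $\min_Zc=0$. Also $P^*(c)\le0$, since $h=0$, $\Lambda_*\ge0$ and $c\le0$. Part 2, Theorem A and continuity in $\varepsilon$ identify the set of limit points.

For almost every $\theta$, normalized area is the unique equilibrium state, so $\mu_\varepsilon$ converges to it by Theorem B. In a cylinder direction, (6) gives $\lambda_\varepsilon\to0$. Then (1) with $c'=0$ gives $t\int\rho\,d\mu_\varepsilon\le-\lambda_\varepsilon\to0$. The Baire argument of part 2 yields both behaviours, along subsequences, for a residual set of $\theta$.

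Now let $b'$ be divergence-free and $C^\infty$-close to $b_0$. The form $\beta'=\iota_{b'}dV$ is closed. By the Morse lemma with parameters, there is a diffeomorphism $H$, $C^1$-close to the identity, with $H^*\beta'=\operatorname{Im}\omega$ on a fixed neighbourhood of $Z$.

Put $\omega'=H_*\operatorname{Re}\omega+i\beta'$. This form is closed and equals $H_*\omega$ near $H(Z)$. Away from $H(Z)$ it satisfies $\operatorname{Re}\omega'\wedge\operatorname{Im}\omega'>0$. Its local primitives, with the transported charts at the zeros, define a complex structure in which $\omega'$ is holomorphic with simple zeros.

So every such $b'$ belongs to a family of the type already studied. If the neighbourhood is small, each of these families still has $P_0(c)=-t\bar\rho$, and $c>-t\bar\rho/2$ on its zeros. Hence the fields with $\lambda_\varepsilon\to-t\bar\rho$ are dense in the neighbourhood, and so are the fields with $\liminf\lambda_\varepsilon>-t\bar\rho/2$. The same Baire argument gives generic divergence.

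### Part 4

Normalize $u=u_\varepsilon$ by $\int u^p\,dV=1$, and put $v=u^{p/2}$. Multiplying the eigenvalue equation by $u^{p-1}$ and integrating gives
$$\frac{4(p-1)}{p^2}\,\varepsilon\int|\nabla v|^2+t\int\rho\,u^p=-\lambda_\varepsilon .\tag{9}$$
In cylinder directions $\lambda_\varepsilon\to0$, so $\int\rho u^p\to0$. For almost every $\theta$, part 1 gives $\lambda_\varepsilon\to-\kappa$. By the Baire argument, it suffices to prove the following.

**Claim.** *There is $a_0>0$, independent of $\theta$, such that $\lambda_\varepsilon\to-\kappa$ implies $\liminf\int\rho u^p\ge a_0$.*

For $p=1$ this follows from (9), so let $p>1$. All constants below are uniform in $\theta$.

Partition $M$ into cells $Q_i$ that are uniformly bi-Lipschitz to an equilateral triangle of side $\sqrt\varepsilon$. Put $m_i=\int_{Q_i}u$. Rellich compactness and scaling give, for every $\eta>0$,
$$\int_{Q_i}v^2\le\eta\varepsilon\int_{Q_i}|\nabla v|^2+C_\eta\,\varepsilon^{1-p}m_i^p .$$
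Sum over $i$, use (9), and take $\eta$ small. This gives the first inequality below, and Hölder's inequality gives the second:
$$\varepsilon^{1-p}\sum_im_i^p\ge a_1>0,\qquad \varepsilon^{1-p}m_i^p\le C\int_{Q_i}u^p .\tag{10}$$

Let $X^*$ be the diffusion with drift $-b$. Since $\operatorname{div}b=0$, duality and (F1) give
$$m_j=e^{-\lambda_\varepsilon T}\sum_im_ik_{ij},\qquad k_{ij}=\frac1{m_i}\int_{Q_i}u(x)\,\mathbb E_x\big[e^{\int_0^Tc(X_s^*)ds};\,X_T^*\in Q_j\big]\,dV(x).$$

At a zero, the covariance in (F3) for $-b$ satisfies $\det\Sigma_T^{1/2}\le Ce^{\kappa T}$. This follows from Hadamard's inequality, in an orthonormal basis containing the contracting eigenvector of the adjoint linearization.

Fix $T\ge2$, and then a sufficiently small neighbourhood $W$ of $Z$. Let $\varepsilon$ be small, and start anywhere in a cell $Q_i\subset W$. By (F3) and Lemma 1, with probability at least $1/2$ both of the following hold:

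- $\int_0^Tc(X_s^*)\,ds\ge-1$;
- $X_T^*$ lies in an ellipse, depending only on $i$, of shape $C\sqrt\varepsilon\,\Sigma_T^{1/2}B(0,1)$.

Since $\Sigma_T\ge\gamma I$, this ellipse meets at most $Ce^{\kappa T}$ cells, with $C$ independent of $T$. Hölder's inequality then gives $\sum_jk_{ij}^p\ge a_2e^{-(p-1)\kappa T}$, with $a_2>0$ independent of $T$. All terms are nonnegative, so
$$\sum_jm_j^p\ge e^{-p\lambda_\varepsilon T}\sum_{i,j}m_i^pk_{ij}^p\ge a_2\,e^{(-p\lambda_\varepsilon-(p-1)\kappa)T}\sum_{Q_i\subset W}m_i^p .$$

As $\varepsilon\to0$, the coefficient on the right tends to $a_2e^{\kappa T}$. Choose $T$ at the outset so that this exceeds $2$. Then the cells not contained in $W$ carry at least half of $\sum_i m_i^p$. For small $\varepsilon$, the function $\rho$ is bounded below by a positive constant on these cells. The claim now follows from (10). ∎

## References

[BCL] B. Bassols Cornudella, M. M. Castro, J. S. W. Lamb, *Conditioned stochastic stability of equilibrium states on uniformly expanding repellers*, arXiv:2405.01343.

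[Bo] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, 1975.

[Bu] D. Burguet, *A proof of Yomdin–Gromov's algebraic lemma*, Israel J. Math. 168 (2008).

[BCFT] K. Burns, V. Climenhaga, T. Fisher, D. Thompson, *Unique equilibrium states for geodesic flows in nonpositive curvature*, Geom. Funct. Anal. 28 (2018).

[CY] W. Cowieson, L.-S. Young, *SRB measures as zero-noise limits*, Ergodic Theory Dynam. Systems 25 (2005).

[FW] M. Freidlin, A. Wentzell, *Random Perturbations of Dynamical Systems*, Springer.

[FM] A. Freire, R. Mañé, *On the entropy of the geodesic flow in manifolds without conjugate points*, Invent. Math. 69 (1982).

[Gr] M. Gromov, *Entropy, homology and semialgebraic geometry*, Astérisque 145–146 (1987).

[HK] D. Holcman, I. Kupka, *Concentration of the first eigenfunction for a second order elliptic operator*, C. R. Acad. Sci. Paris (2005).

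[KMS] S. Kerckhoff, H. Masur, J. Smillie, *Ergodicity of billiard flows and quadratic differentials*, Ann. of Math. 124 (1986).

[Ki] Y. Kifer, *Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states*, Israel J. Math. 70 (1990).

[Kn] G. Knieper, *The uniqueness of the measure of maximal entropy for geodesic flows on rank 1 manifolds*, Ann. of Math. 148 (1998).

[Ko] M. Koresski, *Vanishing-noise asymptotics for Donsker–Varadhan rate functions on the circle*, arXiv:2609.30113.

[Kz] O. Kozlovski, *An integral formula for topological entropy of $C^\infty$ maps*, Ergodic Theory Dynam. Systems 18 (1998).

[Ku] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.

[Ma] H. Masur, *Closed trajectories for quadratic differentials with an application to billiards*, Duke Math. J. 53 (1986).

[Ne] S. Newhouse, *Continuity properties of entropy*, Ann. of Math. 129 (1989).

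[XZ] X. Xu, K. Zhang, *Asymptotics of the principal eigenvalue of an elliptic operator on closed and orientable Riemannian manifolds: small diffusion*, arXiv:2608.22181.

[Yo] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987).

[Yg] L.-S. Young, *Some large deviation results for dynamical systems*, Trans. Amer. Math. Soc. 318 (1990).

[Zh] K. Zhang, *Regularity effects on the small-diffusion asymptotics of the principal eigenvalue: non-convergence and convergence*, arXiv:2610.37259.
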